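# Modular categories with few Galois orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix $k$. We show that a modular category of prime-power exponent with at most $k$ Galois orbits of simple objects either has all its dimensions in a number field of bounded degree, or is one of two quantum $SO(3)$ categories, up to Galois conjugacy. We deduce the classification of modular categories with two Galois orbits, of arbitrary exponent, up to a finite list of exceptional factors. We also prove the conjecture of Ng, Wang and Zhang on transitive super-modular categories. The main new argument combines Frobenius–Schur indicators with Deligne's and Katz's results on Kloosterman sheaves.

## 1. Introduction

The absolute Galois group permutes the simple objects of a modular category $\mathcal C$. Ng, Wang and Zhang [NWZ] proposed classifying modular categories by the number of orbits. A bound on this number does not bound the rank, so neither rank-finiteness [BNRW] nor the low-rank classifications [Eh, NRW] settle the problem.

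The *exponent* $N$ of $\mathcal C$ is the order of its $T$-matrix. Let $\mathcal A_\kappa$ be the adjoint subcategory of $\mathcal C(\mathfrak{sl}_2,\kappa-2)$. It has dimension $\kappa/(4\sin^2(\pi/\kappa))$. It is modular for odd $\kappa$ and super-modular when $4\mid\kappa$. For odd $n$, the Müger center of $\mathcal A_{2n}$ is $\operatorname{Rep}(\mathbb Z/2)$, and its de-equivariantization $\mathcal D_n$ is modular.

The best previous results are the following.

* **One orbit.** The *transitive* modular categories are the Deligne products of Galois conjugates of $\mathcal A_p$ for distinct primes $p\ge5$ [NWZ].
* **Two orbits.** Plavnik, Schopieray, Yu and Zhang [PSYZ] showed that such a category is $\mathcal T\boxtimes\mathcal B$ with $\mathcal T$ transitive. Here $\mathcal B$ is pointed of prime rank, Ising, a product of two Fibonacci categories, or a two-orbit category that is *simple* (it has no proper nontrivial fusion subcategory). They left the simple case open. They listed two infinite families and five sporadic examples, and asked whether the latter belong to further infinite families.
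* **Super-modular categories.** The split transitive ones are classified in [NWZ]. Conjecture 7.16 of that paper describes the non-split s-simple ones.

We prove three theorems.

**Theorem A.** *For every $k$ there is a constant $c(k)$ with the following property. Let $\mathcal C$ be a modular category of prime-power exponent $N$ with at most $k$ Galois orbits. Then either*

1. *the categorical and Frobenius–Perron dimensions of all objects lie in one number field of degree at most $c(k)$, or*
2. *$N$ is odd and $\mathcal C$ is a Galois conjugate of $\mathcal A_N$ or $\mathcal D_N$.*

**Theorem B.** *There is a finite set $\mathscr E$ of modular categories such that every modular category with exactly two Galois orbits is equivalent to $\mathcal T\boxtimes\mathcal B$, where $\mathcal T$ is transitive and $\mathcal B$ is one of the following:*

* *a pointed category of prime rank;*
* *a Galois conjugate of $\mathcal A_{p^2}$ or $\mathcal D_p$, for an odd prime $p$;*
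* *a member of $\mathscr E$.*

In particular there are no further infinite families of simple two-orbit categories.

**Theorem C.** *The Ng–Wang–Zhang conjecture holds. The transitive super-modular categories are exactly the products $\mathcal T\boxtimes\mathcal B$, where $\mathcal T$ is transitive modular and $\mathcal B$ is $\mathrm{sVec}$ (with either spherical structure) or a Galois conjugate of $\mathcal A_{2^j}$, $j\ge3$.*

We do not compute $c(k)$ or $\mathscr E$. For $k\ge3$ we do not classify the first alternative of Theorem A, which includes the pointed categories on $\mathbb Z/p^j$.

The main step is in Section 5. The $S$-matrix entries are a priori combinations of Kloosterman sums. Positivity of Frobenius–Perron dimensions expresses the vector of Frobenius–Schur indicators through the *signs* of these sums. Bantay's formula forces the $S$-transform of this vector to be concentrated on few objects, and Deligne's estimates forbid such concentration.

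## 2. Modular data

Let $V$ have an orthonormal basis $e_X$ indexed by the simple objects of $\mathcal C$. Put
$$\mathfrak s=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \mathfrak t=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad \mathfrak d_x=\begin{pmatrix}x^{-1}&0\\0&x\end{pmatrix}.$$
For $x\in\hat{\mathbb Z}^\times$, let $\sigma_x$ raise roots of unity to the power $x$. The *square class* of a root of unity $\zeta$ is the set $\{\zeta^{x^2}\}$.

We use the following facts from [NS2, DLN]; see also [NWZ, §5]. There is a unitary representation $\rho$ of $SL_2(\hat{\mathbb Z})$ on $V$ for which $s=\rho(\mathfrak s)$ is a fourth root of unity times $S/\sqrt{\dim\mathcal C}$, and $t=\rho(\mathfrak t)=\operatorname{diag}(t_X)$ is a multiple of $T$. It factors through $SL_2(\mathbb Z/n)$, where $n=\operatorname{ord}t$, and has entries in $\mathbb Q(\zeta_n)$. For a prime $q\nmid N$, the group $SL_2(\mathbb Z_q)$ acts by a character, which we twist away. Thus $n$ and $N$ have the same prime divisors.

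The matrix $s$ is symmetric, and $se_{\mathbf 1}$ has no zero coordinate. The characters of the fusion ring are $\chi_a(X)=s_{Xa}/s_{\mathbf 1a}$. The Galois action is defined by $\sigma_x\circ\chi_a=\chi_{xa}$, and $(-1)a=a^*$. With $g_x=\rho(\mathfrak d_x)$, there are signs $\varepsilon_x(a)$ such that
$$g_xe_a=\varepsilon_x(a)e_{xa},\qquad \sigma_x(s)=sg_x=g_x^{-1}s,\qquad t_{xa}=t_a^{x^2},\qquad \sigma_x^2\circ\rho\cong\rho. \tag{1}$$

Let $o$ be the self-dual simple object with $\chi_o=\operatorname{FPdim}$. Then
$$s_{Xo}=\operatorname{FPdim}(X)\,s_{\mathbf 1o},\qquad |s_{\mathbf 1o}|^{-2}=\operatorname{FPdim}\mathcal C. \tag{2}$$
We also use the Cauchy theorem [BNRW]: $N$ and $\dim\mathcal C$ have the same prime ideal divisors.

Bantay's formula for the Frobenius–Schur indicators ([Ba], [NS1, Theorem 7.5]), combined with the Verlinde formula, reads
$$\nu_m(X)=\frac1{\dim\mathcal C}\sum_{Y,Z}N_{YZ}^Xd_Yd_Z\Big(\frac{\theta_Y}{\theta_Z}\Big)^m=\sum_a|(st^ms)_{a\mathbf 1}|^2\,\overline{\chi_a(X)}. \tag{3}$$

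**Lemma 1.** *Suppose $n$ is odd.*

*(a) Let $W=2^{-1}\mathbf 1$, with the inverse taken modulo $n$. Then $W\otimes W$ is the sum of all self-dual simple objects, each occurring once.*

*(b) There is no invertible object of order 2. The stabilizers of $\mathbf 1$ and $o$ both equal $G_0=\{x:\sigma_x(s_{\mathbf 1o})=\pm s_{\mathbf 1o}\}$.*

Part (a) is a known consequence of Galois symmetry; compare [Ga].

*Proof.* (a) Modulo $n$ we have $\mathfrak s\mathfrak t^2\mathfrak s=\mathfrak t^{-1/2}\mathfrak s\,\mathfrak d_{1/2}\,\mathfrak t^{-1/2}$. Hence $|(st^2s)_{a\mathbf 1}|=|s_{aW}|$. As $W$ is self-dual, (3) and the Verlinde formula give $\nu_2(X)=N_{WW}^X\ge0$. But $\nu_2(X)$ is $\pm1$ for self-dual $X$ and $0$ otherwise.

(b) An invertible object of order 2 would make $2$ divide $\dim\mathcal C$, contrary to the Cauchy theorem. Both stabilizers lie in $G_0$ by (1).

Let $x\in G_0$. By (2), the self-dual object $x\mathbf 1$ is invertible, so it is $\mathbf 1$. Also
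$$\sum_X|\chi_{xo}(X)|^2=|s_{\mathbf 1,xo}|^{-2}=\operatorname{FPdim}\mathcal C.$$
Since $|\chi_{xo}(X)|\le\operatorname{FPdim}X$ and $\chi_{xo}$ is real, we get $\chi_{xo}(X)=\pm\operatorname{FPdim}X$. These signs define a $\mathbb Z/2$-grading. The universal grading group is dual to the group of invertible objects [GN], so this grading is trivial and $xo=o$. ∎

**Lemma 2.** *Let $\mathcal B$ be a fusion subcategory of a modular category, and suppose the dimensions in $\mathcal B$ are positive. Suppose $U\otimes U\cong\mathbf 1\oplus U\oplus U'$ in $\mathcal B$, with three distinct simple summands, and $d_U=1+2\cos(2\pi/\kappa)$ for an integer $\kappa\ge7$. Then there is a braided tensor functor to $\mathcal B$ from $\mathcal A_\kappa$ or its complex conjugate.*

*Proof.* Rotation acts on the line $\operatorname{Hom}(\mathbf 1,U^{\otimes3})$ by the cube root of unity $\nu_3(U)$. This is real by (3), so it equals $1$. We thus have a rotation-invariant trivalent vertex, and planar trivalent diagrams span the three-dimensional space $\operatorname{End}(U\otimes U)$.

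By the classification of trivalent categories whose four-point space has dimension 3 [MPS, §4], the vertex satisfies the skein relations of $SO(3)_q$, $q=e^{\pi i/\kappa}$. These relations present the even part of the Temperley–Lieb category (see [FK]), so we obtain a pivotal functor from that category to $\mathcal B$. By positivity it kills all objects of dimension zero. It therefore factors through the semisimplification $\mathcal A_\kappa$.

The crossing on $U\otimes U$ is a combination of diagrams, so it defines a braiding on $\mathcal A_\kappa$. For these $q$ the only braidings are the standard one and its conjugate [MPS, §8]. ∎

## 3. The constituents of $\rho$

The *level* of a continuous irreducible representation $\tau$ of $SL_2(\mathbb Z_p)$ is the order $p^j$ of $\tau(\mathfrak t)$. By Wohlfahrt's theorem, $\tau$ factors through $SL_2(\mathbb Z/p^j)$. Write $\psi_j(a)=e^{2\pi ia/p^j}$.

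For odd $p$ and a unit $c$, the Weil representation on functions on $\mathbb Z/p^j$ is given by
$$\mathfrak t\delta_\alpha=\psi_j(c\alpha^2)\delta_\alpha,\qquad \mathfrak s\delta_\alpha=\gamma p^{-j/2}\sum_\beta\psi_j(-2c\alpha\beta)\delta_\beta,\qquad \mathfrak d_x\delta_\alpha=\Big(\frac xp\Big)^j\delta_{x\alpha},$$
where $\gamma^4=1$. Let $\omega^\pm_{1,c}$ consist of the even or odd functions. For $j\ge2$, let $\omega^\pm_{j,c}$ consist of the even or odd functions that sum to zero on each coset of $p^{j-1}\mathbb Z$ contained in $p\mathbb Z$. Taking $c$ modulo squares gives four inequivalent irreducible representations of each level $p^j$ [NW]. We call them *Weil representations* too. The two parities have different central characters.

Now let $p$ be any prime, let $\tau$ have level $p^j$ with $j\ge2$, and put $h=\lfloor j/2\rfloor$. The matrices $1+p^{j-h}Z$, with $Z\in\mathfrak{sl}_2(\mathbb Z/p^h)$, form an abelian normal subgroup. By Clifford's theorem it acts in $\tau$ through the conjugates of a single character $\psi_h(f(Z))$, with $f$ linear. Define the binary quadratic form
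$$Q(y,z)=f\begin{pmatrix}-yz&y^2\\-z^2&yz\end{pmatrix}.$$
The conjugates of the matrix unit $E_{12}$ are the displayed matrices with $(y,z)$ primitive. Hence
$$\text{the eigenvalues of }\tau(\mathfrak t)^{p^{j-h}}\text{ are the numbers }\psi_h(Q(v)),\quad v\text{ primitive}. \tag{4}$$
The discriminant $\Delta\in\mathbb Z/p^h$ of $Q$ is an invariant of $\tau$. Twisting $\tau$ by $\sigma_x$ multiplies $\Delta$ by $x^2$.

**Lemma 3.** *If the eigenvalues of $\tau(\mathfrak t)$ lie in one square class, then $\tau$ is one-dimensional, or $p\ge5$ and $\tau\cong\omega^-_{1,c}$. The square class determines $\tau$.*

*Proof.* Suppose $j\ge2$. By (4), $Q$ takes only unit values on primitive vectors, so it is anisotropic modulo $p$. For odd $p$ it then represents both residues and non-residues, a contradiction. For $p=2$ all its coefficients are odd, so $Q(1,2)\equiv Q(1,0)+2\pmod 4$. This is a contradiction if $h\ge2$.

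Thus the level is an odd prime or divides $8$. If it divides $24$, the square class has one element, so $\tau(\mathfrak t)$ is scalar and $\tau$ is one-dimensional. The remaining case follows from the character table of $SL_2(\mathbb F_p)$. ∎

Write $t_p=\operatorname{diag}(t_{X,p})$ for the $p$-primary part of $t$.

**Lemma 4.** *Suppose $e_{\mathbf 1}$ lies in an $SL_2(\mathbb Z_p)$-stable subspace on which the eigenvalues of $t_p$ form one square class. Then either $p\nmid N$, or $p\ge5$ and the objects $x\mathbf 1$, $x\in\mathbb Z_p^\times$, are the simple objects of a fusion subcategory of rank $(p-1)/2$. In the second case these objects have distinct values of $t_p$.*

*Proof.* By Lemma 3, $e_{\mathbf 1}$ lies in one isotypic component for $SL_2(\mathbb Z_p)$. That component contains $se_{\mathbf 1}$, which has no zero coordinate. So all $t_{X,p}$ lie in the given class, and $V=\tau\otimes V''$ is isotypic. If $\dim\tau=1$, then $p\nmid N$.

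Otherwise $\tau=\omega^-_{1,c}$, whose $\mathfrak t$-eigenspaces are lines. Each $e_a$ is then a pure tensor. Hence
$$\chi_a(x\mathbf 1)=\varepsilon_x(\mathbf 1)\,\langle sg_xe_{\mathbf 1},e_a\rangle/\langle se_{\mathbf 1},e_a\rangle$$
depends on $a$ only through $t_{a,p}$. The functions of $t_{a,p}$ form a subalgebra of dimension $(p-1)/2$ in the complexified fusion ring. The objects $x\mathbf 1$ lie in it, and $t_p$ takes $(p-1)/2$ values on them. So they form a basis of this subalgebra. ∎

**Lemma 5.** *Let $n=p^\lambda$, and suppose there are at most $k$ Galois orbits.*

*(a) Each irreducible constituent $\tau$ of $\rho$ has at most $k$ inequivalent twists by squares of Galois automorphisms. If $\lambda=1$, then $\rho$ has at most $5k$ constituents.*

*(b) $\lambda$ is bounded in terms of $k$.*

*(c) If $p$ is large in terms of $k$, every constituent of level greater than $p$ is a Weil representation.*

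*(d) There is $m=m(k)$ such that, for large $p$, the group $H=(\mathbb Z_p^\times)^m$ acts trivially on the $t$-fixed vectors of every constituent of level at most $p$.*

*Proof.* (a) Let $\tau$ have level $p^j$ and an eigenvalue $\zeta$ of order $p^j$. If $x^2\equiv1\pmod{p^j}$, then $\mathfrak d_x$ is central modulo $p^j$, so it acts on $\tau$ by a sign $\eta(x)$. Consider the space of $v\in V$ with $tv=\zeta v$ and $g_xv=\eta(x)v$ for all such $x$. By (1), each Galois orbit contributes at most one dimension to it. So at most $k$ constituents share this level, eigenvalue and $\eta$. The twists in question are such constituents, again by (1). For $\lambda=1$ there are at most five choices of these data, taking $\zeta$ up to square class.

(b) Assume $\lambda\ge2$. Take a constituent of level $p^\lambda$, and let $p^e$ be the additive order of its discriminant $\Delta$. By (a), $x^4\Delta$ takes at most $k$ values, so $\varphi(p^e)\le8k$.

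Write $Q=ay^2+byz+cz^2$. By (4) we may assume $a$ is a unit. Let $i\ge0$ satisfy $2i+2<h-e$. If $p=2$, then $b$ is even, because $\Delta$ is. So in all cases we can solve $2ay+b=2p^i$. Then $4aQ(y,1)=4p^{2i}-\Delta$, so $Q(y,1)$ has valuation $2i$. By (4), different $i$ give eigenvalues of $t$ of different orders, and hence different orbits. Thus $h-e\le2k+2$.

(c) Let $G=SL_2(\mathbb Z/p^\lambda)$. Choose a positive integer $x$ congruent to $2^{2\cdot k!}$ modulo the $p$-part of $|G|$, and to $1$ modulo the prime-to-$p$ part. For large $p$ we have $x^2\not\equiv1\pmod p$.

By (a), $\sigma_x$ fixes every constituent. It also fixes the $p+4$ irreducible characters of $SL_2(\mathbb F_p)$ and the $4(\lambda-1)$ Weil characters of higher level. By Brauer's permutation lemma, it suffices to show that at most $p+4\lambda$ conjugacy classes are fixed by $g\mapsto g^x$.

There are $p$ classes of order prime to $p$, as in $SL_2(\mathbb F_p)$. Suppose $g$ is conjugate to $g^x$ and has $p$-part $u\ne1$. Write $u=c+p^iZ$, with $c\equiv1\pmod p$ a scalar, $0\le i<\lambda$, and $Z$ traceless and nonzero modulo $p$. Since $(p^iZ)^2=c^2-1$, the traceless part of $u^x$ is $yp^iZ$ with $y\equiv x\pmod p$.

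Thus $Z$ and $yZ$ are conjugate modulo $p^{\lambda-i}$, which forces $\det Z\equiv0\pmod{p^{\lambda-i}}$. It follows that $c=1$ and that $u$ is conjugate to $\mathfrak t^{bp^i}$, with $b$ a unit that matters only modulo squares. The prime-to-$p$ part of $g$ commutes with $Z$ modulo $p$, so it is $\pm1$. This gives at most $4\lambda$ further classes.

(d) On these vectors the diagonal torus acts by characters of order at most 2, or by $\xi^{\pm1}$ in a principal series induced from $\xi$. By (a), the order of $\xi$ is bounded. ∎

## 4. The twist of the unit

Throughout Sections 4–6, $n=p^\lambda$ with $\lambda\ge1$, there are at most $k$ orbits, and $p$ is large in terms of $k$. The group $H$ then has index at most $m$.

**Lemma 6.** *Either $t_{\mathbf 1}=t_o=1$ and $H$ fixes $\mathbf 1$ and $o$, or $t_{\mathbf 1}$ and $t_o$ both have order $n$.*

*Proof.* In a Weil representation of level $p^l$, $l\ge2$, consider a $\mathfrak t$-eigenvector whose eigenvalue has order less than $p^l$. It is supported on $p\mathbb Z$, it is fixed by $\mathfrak d_x$ for $x\in1+p^{l-1}\mathbb Z_p$, and its image under $\mathfrak s$ is supported on the units.

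Let $p^j$ be the larger of the orders of $t_{\mathbf 1}$ and $t_o$. By the last remark and Lemma 5(c), only constituents of level between $p^j$ and $\max(p^j,p)$ contribute to
$$\sigma_x(s_{\mathbf 1o})=\langle sg_xe_{\mathbf 1},e_o\rangle=\langle se_{\mathbf 1},g_xe_o\rangle .$$

If $j\le1$ and one of $t_{\mathbf 1},t_o$ is $1$, then $H\subseteq G_0$ by Lemma 5(d). So $H$ fixes both objects by Lemma 1(b), and (1) gives $t_{\mathbf 1}=t_o=1$.

If $j\ge2$ and the two orders differ, then $1+p^{j-1}\in G_0$. This is impossible, because that element moves every object whose eigenvalue has order $p^j$.

In the remaining case both orders equal $p^j>1$, and $1+p^j\mathbb Z_p\subseteq G_0$. This pro-$p$ group has no sign characters, so it fixes $e_{\mathbf 1}$. A component of $e_{\mathbf 1}$ in a constituent of level $p^l>p^j$ is supported on elements of valuation $(l-j)/2\ge1$. Being fixed by $1+p^j\mathbb Z_p$, it is constant on the cosets of $p^{l-1}\mathbb Z$, so it is zero. Thus $se_{\mathbf 1}$ lies in constituents of level at most $p^j$. It has no zero coordinate, so $j=\lambda$. ∎

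## 5. Excluding Kloosterman sums

Write $\psi=\psi_1$. Call an irreducible representation of $SL_2(\mathbb F_p)$ *generic* if its dimension is $p-1$, $p$ or $p+1$. The other nontrivial ones are the $\omega^\pm_{1,c}$.

In any irreducible $\tau$, each eigenvalue $\psi(u)\neq1$ of $\mathfrak t$ has multiplicity at most one. In a generic $\tau$ all these eigenvalues occur. For unit eigenvectors $f_u,f_v$, put
$$J^\tau_{u,v}(x)=\sqrt p\,\langle\tau(\mathfrak s\mathfrak d_x)f_u,f_v\rangle,\qquad x\in\mathbb F_p^\times.$$
For $\tau=\omega_{1,c}^\pm$ this is a constant phase times $(\frac xp)(\psi(bx)\pm\psi(-bx))$, where $b^2=4uv$.

A generic $\tau$ is realized in the Weil representation of the norm form of $A=\mathbb F_p\times\mathbb F_p$ or $A=\mathbb F_{p^2}$ [NW]. It lies in the isotypic part for a character $\xi$ of the norm-one group. Here $\xi^2\ne1$, except that for the Steinberg representation we take $A$ split and $\xi=1$. In this model $J^\tau_{u,v}(x)$ is a constant phase times
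$$p^{-1/2}\sum_{z\in A,\ \mathrm Nz=1}\xi(z)\,\psi(x\operatorname{Tr}(cz)),\qquad \mathrm Nc=uv. \tag{5}$$

Let $\Omega=[-2,2]^l\times S^1\times\{\pm1\}$, with coordinates $(y_1,\dots,y_l,z,e)$. Give it the product $\mu$ of semicircle and Haar probability measures. Let $P_i$ be the Chebyshev polynomials with $P_i(2\cos\theta)=\sin((i+1)\theta)/\sin\theta$. The *basic functions*
$$\Phi=P_{i_1}(y_1)\cdots P_{i_l}(y_l)\,z^he^\delta\qquad(h\in\mathbb Z,\ \delta\in\{0,1\})$$
form an orthonormal basis of $L^2(\mu)$. The *rank* of $\Phi$ is $\prod_j(i_j+1)$.

**Lemma 7.** *Fix $l$. Let $\tau_1,\dots,\tau_l$ be distinct generic representations, and let $u,v,b\in\mathbb F_p^\times$. There are phase multiples $Y_i$ of $J^{\tau_i}_{u,v}$ with values in $[-2,2]$. Put*
$$Y(x)=\big(Y_1(x),\dots,Y_l(x),\psi(bx),(\tfrac xp)\big).$$
*As $p\to\infty$, the following hold uniformly in all choices.*

*(a) The points $Y(x)$ become equidistributed for $\mu$.*

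*(b) If $\Phi$ is basic of rank at least 3, then $\sum_x\Phi(Y(x))\Psi(x)=O_\Phi(\sqrt p)$ whenever $\Psi$ is a multiplicative character or any $J^\tau_{u',v'}$.*

*(c) For $\Phi=ze$, the same bound holds when $\Psi$ is a multiplicative character or $J^\tau_{u',v'}$ with $\tau$ generic.*

*Proof.* Up to sign, (5) is the trace function of a sheaf $\mathcal J$ on $\mathbb G_m$. Geometrically, $\mathcal J$ is a Kummer twist of the pullback of a rank-two Kloosterman sheaf under $x\mapsto uvx^2$. By [K1, Chapters 4, 7, 8, 10] it has these properties:

* It is lisse of rank 2 and pure of weight 0.
* It is tame at $0$, with characters $\xi^{\pm1}$.
* At $\infty$ it is $\mathcal L_2\otimes(\mathcal L_{\psi(\beta x)}\oplus\mathcal L_{\psi(-\beta x)})$, where $\beta^2=4uv$ and $\mathcal L_2$ is the quadratic Kummer sheaf.

Its determinant is therefore geometrically trivial. After a constant twist it is arithmetically trivial, and the traces lie in $[-2,2]$.

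By purity, the geometric monodromy group is $SL_2$ or finite. If finite, it is cyclic or binary dihedral, since it contains an element of order $p>5$. In the dihedral case the associated quadratic character is unramified at $\infty$, which is impossible on $\mathbb G_m$. In the cyclic case the description at $\infty$ holds globally, so $\xi$ has order 2, which we excluded. Hence the group is $SL_2$.

Suppose $\mathcal J_i\cong\mathcal J_j\otimes\mathcal L$ geometrically, with $\mathcal L$ of rank one. Determinants show that $\mathcal L$ is trivial or $\mathcal L_2$, and the monodromy at $\infty$ excludes $\mathcal L_2$. The monodromy at $0$ then gives $\xi_i=\xi_j^{\pm1}$. Since $\gcd(p-1,p+1)=2$, the two algebras $A$ agree, so $i=j$.

By the Goursat–Kolchin–Ribet criterion [K2, 1.8.2], the monodromy group of $\bigoplus\mathcal J_i$ is $SL_2^l$. So $\Phi(Y(x))$ is the trace function of a geometrically irreducible sheaf of the same rank as $\Phi$. For large $p$ this sheaf is nontrivial unless $\Phi=1$.

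All the sheaves involved are tame at $0$ and have slopes at most 1 at $\infty$. By Deligne's theorem [De] and the Euler characteristic formula, the trace of a tensor product of them sums to $O(\sqrt p)$ if it has no geometrically trivial constituent. Weyl's criterion gives (a). Comparing ranks gives (b). Part (c) follows from ranks and from the wild ramification of $\mathcal L_{\psi(bx)}$. ∎

**Proposition 8.** *Suppose $n=p$ and $t_{\mathbf 1},t_o\ne1$. If $p$ is large in terms of $k$, then $\rho$ has no generic constituent.*

*Proof.* Suppose there is a sequence of counterexamples with $p\to\infty$. We pass to subsequences freely. By Lemma 5(a), we may assume that the number $l$ of inequivalent generic constituents is constant.

Let $\Pi_\tau$ be the isotypic projections. For $t$-eigenvectors $v,v'$ with eigenvalues $\psi(u),\psi(u')\ne1$, we have
$$\sqrt p\,\langle sg_xv,v'\rangle=\sum_\tau c_\tau J^\tau_{u,u'}(x). \tag{6}$$
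Here $c_\tau$ is the inner product of the components of $v$ and $v'$ in the multiplicity space of $\tau$. Thus $|c_\tau|\le\|\Pi_\tau v\|\,\|v'\|$, and $\sum_\tau c_\tau=\langle v,v'\rangle$ when $u=u'$.

Put $M(v,v')=\max_\tau|c_\tau|$. This is unchanged when either vector is moved by some $g_y$. If $M(v,v')\neq0$, divide (6) by it. Along a subsequence the result is $F(Y(x))+o(1)$, uniformly in $x$, where
$$F=\sum_i a_iy_i+e(\beta z+\beta'\bar z)\ne0. \tag{7}$$
The $a_i$ come from the generic constituents, and $\beta,\beta'$ from the Weil constituents. The zero set of $F$ has measure zero.

Let $\nu$ be the sum of the $e_X$ over all self-dual $X$, and let $B=s\nu$. Then $\|B\|^2=\|\nu\|^2\le kp$.

**Step 1: $B$ is concentrated.** Let $t_a\ne1$, and put $K(x)=\langle sg_xe_{\mathbf 1},e_a\rangle$ and $M_a=M(e_{\mathbf 1},e_a)\in(0,1]$. Applying $\chi_{xa}$ to Lemma 1(a) gives
$$|B_{xa}|=|K(x/2)|^2/|K(x)|.$$
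We have $K(x)=O(M_ap^{-1/2})$ for all $x$. By (7) and Lemma 7(a), $|K(x)|\ge M_ap^{-3/4}$ for all but $o(p)$ values of $x$. Hence
$$|B_{xa}|=O(M_ap^{-1/4})\quad\text{for all but }o(p)\text{ values of }x. \tag{8}$$
Cauchy–Schwarz on the exceptional set gives
$$\sum_x|B_{xa}|\le O(M_ap^{3/4})+o(\sqrt p)\Big(\sum_x|B_{xa}|^2\Big)^{1/2}. \tag{9}$$
Each object occurs at most twice among the $xa$, so this sum is $o(p)$.

**Step 2: test vectors.** Let $v$ be a $t$-eigenvector with nontrivial eigenvalue. Let $\Phi$ be basic of rank at least 3, or let $\Phi=ze$ and assume $v$ lies in the generic part of $V$.

Subtract from $\Phi(Y(x))$ its average on each coset of $H$, and call the result $\phi(x)$. These averages are $O(p^{-1/2})$ by Lemma 7. Put $v_\phi=\sum_x\phi(x)g_xv$.

If $t_a=1$, then $H$ fixes $e_a$, so $\langle sv_\phi,e_a\rangle=0$. If $t_a\ne1$, then (6) and Lemma 7(b,c) give $\langle sv_\phi,e_a\rangle=O(M(v,e_a))$. Since $s$ is unitary,
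$$\langle v_\phi,\nu\rangle=\langle sv_\phi,B\rangle=O\Big(\sum_{a:\,t_a\ne1}M(v,e_a)\,|B_a|\Big). \tag{10}$$

**Step 3: the signs on a self-dual orbit.** Let $X$ be self-dual with $t_X\ne1$. Let $F$ be the limit (7) for the pair $(e_X,e_o)$. We claim that all $a_i$ vanish.

By (2),
$$\langle sg_xe_X,e_o\rangle=\varepsilon_x(X)\operatorname{FPdim}(xX)\,s_{\mathbf 1o}.$$
After dividing by the phase of $s_{\mathbf 1o}$, the function $F$ is therefore real, and $\varepsilon_x(X)=\operatorname{sgn}F(Y(x))$ for all but $o(p)$ values of $x$. Take $v=e_X$ in Step 2. Since $\langle g_xe_X,\nu\rangle=\varepsilon_x(X)$, equidistribution gives
$$p^{-1}\langle v_\phi,\nu\rangle\longrightarrow\int\Phi\operatorname{sgn}F\,d\mu.$$
By (9) and (10), this integral is zero for every basic $\Phi$ of rank at least 3. So almost everywhere
$$\operatorname{sgn}F=h_0(z,e)+\sum_ih_i(z,e)\,y_i$$
for some functions $h_i$. An affine function of $y$ with values $\pm1$ is constant in $y$. But if some $a_i\ne0$, then $F$ changes sign as a function of $y$ whenever $z$ is near a zero of $\beta z+\bar\beta\bar z$. This proves the claim.

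**Step 4: there is only one such orbit.** Let $a$ lie outside the orbit of $o$, with $t_a\ne1$. For the pair $(e_o,e_a)$ we claim that
$$M(e_o,e_a)\le\sum_{\tau\text{ generic}}|c_\tau|. \tag{11}$$
If $t_a$ and $t_o$ lie in different square classes, no Weil constituent contributes. Otherwise we may assume $t_a=t_o$, and then $\sum_\tau c_\tau=\langle e_o,e_a\rangle=0$. Only one Weil type contributes, because $e_o$ is an eigenvector of $\rho(-1)$. This proves (11).

If $a$ were self-dual, (11) would contradict Step 3. So the orbit of $o$ is the only self-dual orbit on which $t\ne1$. In particular it contains $\mathbf 1$.

**Step 5: the generic part of $e_o$ is exactly zero.** Let $v$ be the projection of $e_o$ to the generic part of $V$, and suppose $w=\|v\|>0$. We keep track of $w$, since it may tend to zero.

By Step 3, the limit function for $X=o$ is $F=e(\beta z+\bar\beta\bar z)$ with $\beta\neq0$. Hence $I=\int ze\operatorname{sgn}F\,d\mu$ is nonzero. By Step 4, $\langle g_xv,\nu\rangle=\varepsilon_x(o)w^2$. Taking $\Phi=ze$ gives
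$$\langle v_\phi,\nu\rangle=(I+o(1))\,w^2p. \tag{12}$$

We now show that the right side of (10) is $o(w^2p)$. On the orbit of $o$ we have $M(v,e_a)\le w^2$, so this orbit contributes $o(w^2p)$ by Step 1.

Let $a$ lie in another orbit with $t_a\ne1$. Then $M(v,e_a)\le w$, and $M_a=M(e_o,e_a)=O(w)$ by (11). Write
$$\nu=\tfrac12\sum_x\varepsilon_x(o)g_xe_o+\nu_0,\qquad t\nu_0=\nu_0.$$
Correspondingly write $\langle B,g_ye_a\rangle=R(y)+Z(y)$. The function $Z$ is constant on cosets of $H$, since $H$ fixes $\nu_0$. With $c_\tau$ the coefficients for $(e_o,e_a)$,
$$R(y)=\tfrac12\sum_\tau c_\tau\Big\langle\tau(\mathfrak s)\sum_x\varepsilon_x(o)\tau(\mathfrak d_x)f_u,\ \tau(\mathfrak d_y)f_{u'}\Big\rangle .$$
Bessel's inequality gives $\sum_y|R(y)|^2=O(w^2p)$.

By this bound and (8), each coset of $H$ contains a point where both $R$ and $R+Z$ are $O(w)$. So $Z=O(w)$ everywhere, and $\sum_y|B_{ya}|^2=O(w^2p)$. Now (9) gives $\sum_y|B_{ya}|=o(wp)$. This orbit therefore also contributes $o(w^2p)$, and we have contradicted (12).

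Thus $w=0$. Then $se_o$ lies in Weil constituents that have the eigenvalue $t_o$. By (2) it has no zero coordinate, so every $t_X\ne1$ lies in the square class of $t_o$. A generic constituent has eigenvalues in both square classes, which is a contradiction. ∎

## 6. Proof of Theorem A

By Lemma 5(b), bounded $p$ gives bounded $n$, and then alternative 1 holds. For large $p$, the first case of Lemma 6 also gives alternative 1, since $H$ fixes $\chi_{\mathbf 1}$ and $\chi_o$. It remains to prove the following.

**Proposition 9.** *In the second case of Lemma 6, $N=n$ and $\mathcal C$ is a Galois conjugate of $\mathcal A_n$ or $\mathcal D_n$.*

*Proof.* Write $t_{\mathbf 1}=\psi_\lambda(c)$. The twist of the Galois conjugate $2\cdot\mathbf 1$ is $t_{\mathbf 1}^3$, so $N=n$.

By Lemma 5(c) and Proposition 8, the constituents with eigenvalue $t_{\mathbf 1}$ are copies of $\omega^\pm_{\lambda,c}$. As $e_{\mathbf 1}$ is an eigenvector of $\rho(-1)$, it generates a single copy $V'$ of $\omega^\eta_{\lambda,c}$, for one sign $\eta$. We identify $e_{\mathbf 1}=(\delta_1+\eta\delta_{-1})/\sqrt2$.

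In $V'$, the $t$-eigenvectors with eigenvalue of order $n$ are multiples of the $g_xe_{\mathbf 1}$. Since $se_{\mathbf 1}\in V'$ has no zero coordinate, every $X$ with $t_X$ of order $n$ lies in the orbit of $\mathbf 1$. In particular $o$ does. After Galois conjugation of $\mathcal C$ we may assume $o=\mathbf 1$, so that all dimensions are positive.

Put $\zeta=-\eta\psi_\lambda(4c)$. Its order $\kappa$ is $n$ if $\eta=-1$, and $2n$ if $\eta=1$. For odd $x$ prime to $p$,
$$|s_{x\mathbf 1,\mathbf 1}|=n^{-1/2}|\zeta^x-1|.$$
Dimensions are at least 1, so $\zeta=e^{\pm2\pi i/\kappa}$. Therefore
$$d_{x\mathbf 1}=\frac{|\sin(\pi x/\kappa)|}{\sin(\pi/\kappa)},\qquad \dim\mathcal C=\frac n{4\sin^2(\pi/\kappa)}. \tag{13}$$

Let $U$ and $U'$ be the objects $x\mathbf 1$ for $x=3$ and $x=5$. Regard
$$y=[U\otimes U]-[\mathbf 1]-[U]-[U']$$
as a vector in $V$. By (13) it has dimension zero. Applying Galois automorphisms, $sy$ vanishes on the whole orbit of $\mathbf 1$. So the projection of $y$ to $V'$ has Fourier transform supported on $p\mathbb Z$, and is invariant under translation by $n/p$.

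Consequently, if $y$ had one nonzero coordinate on the orbit of $\mathbf 1$, it would have at least $(p-1)/2$. But $d_U^2<9$, so $y$ has fewer than 12 nonzero coordinates. Thus $\mathbf 1,U,U'$ each occur once in $U\otimes U$, and by (13) there are no other summands.

Lemma 2 gives a braided tensor functor $\mathcal A_\kappa\to\mathcal C$, up to complex conjugation. If $\kappa=2n$, it sends the transparent boson to $\mathbf 1$ by Lemma 1(b), so it factors through $\mathcal D_n$. A braided tensor functor out of a modular category is fully faithful [DMNO, Corollary 3.26]. By (13) the Frobenius–Perron dimensions of source and target agree, so it is an equivalence. ∎

## 7. Proof of Theorem B

By the reduction in [PSYZ], it suffices to treat a simple $\mathcal C$ with two orbits. Let $X$ lie outside the orbit of $\mathbf 1$.

**The exponent is a prime power.** Since $s_{\mathbf 1X}\ne0$, some irreducible constituent of $\rho$ has both $t_{\mathbf 1}$ and $t_X$ as eigenvalues. It is a tensor product over primes. So for each $p$ it also has the eigenvalue
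$$t_{X,p}\prod_{q\ne p}t_{\mathbf 1,q}.$$
This must lie in the square class of $t_{\mathbf 1}$ or of $t_X$. Hence the classes of $t_{\mathbf 1,p}$ and $t_{X,p}$ differ for at most one prime $p$. At every other prime $q$, Lemma 4 and simplicity give $q\nmid N$. So $n=p^\lambda$.

**Small primes.** For bounded $p$, Lemma 5(b) bounds $n$, and the rank is at most $2\varphi(n)$. Rank-finiteness [BNRW] leaves finitely many categories. From now on $p$ is large.

**The second case of Lemma 6.** Here Proposition 9 applies. The fusion ring of $\mathcal A_{p^\lambda}$ is generated by an object with eigenvalues $1+2\cos(2\pi a/p^\lambda)$, $1\le a<p^\lambda/2$. So it has exactly $\lambda$ orbits. In $\mathcal D_{p^\lambda}$ the corresponding eigenvalues are $1+2\cos(\pi a/p^\lambda)$ for odd $a\le p^\lambda$, which gives at least $\lambda+1$ orbits. Only $\mathcal A_{p^2}$ and $\mathcal D_p$ remain.

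**The first case of Lemma 6.** Now the $t$-fixed space is spanned by the orbit of $\mathbf 1$. That orbit contains $o$ and has at most $m$ elements. A Weil representation of level at least $p^2$ has a $t$-fixed space of dimension at least $(p-1)/2$, so $\lambda=1$. The nontrivial eigenvalues of $t$ form one square class, so there is no generic constituent.

The $t$-fixed space is therefore spanned by the trivial constituents and by the vectors $\delta_0$ of the even Weil constituents. The torus acts on it by a transitive signed permutation representation, which is multiplicity-free. So each of these two kinds of constituent occurs at most once. An even Weil constituent does occur, because $s_{\mathbf 1X}\ne0$.

Suppose a trivial constituent occurs too. Then $e_{\mathbf 1}$ has squared norm $1/2$ in each of the two eigenlines of the torus, and
$$s_{\mathbf 1\mathbf 1}=\tfrac12(1+\gamma p^{-1/2}).$$
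Since $s_{\mathbf 1\mathbf 1}^{-2}=\pm\dim\mathcal C$, we have $\gamma=\pm1$, and $s_{\mathbf 1\mathbf 1}^{-1}$ is an algebraic integer. Its norm is $4p/(p-1)$, which forces $p\le5$.

Hence the orbit is $\{\mathbf 1\}$, so $o=\mathbf 1$ and $\operatorname{FPdim}\mathcal C=|s_{\mathbf 1\mathbf 1}|^{-2}=p$. Such a category is pointed [ENO, Corollary 8.30]. ∎

## 8. Proof of Theorem C

Let $\mathcal C$ be a transitive super-modular category with transparent fermion $f$. Put $\epsilon=d_f=\pm1$, so that $\theta_f=-\epsilon$. Transitivity means that the Galois group acts transitively on the $r$ pairs $\{X,f\otimes X\}$. The category is *split* if it is a modular category times $\mathrm{sVec}$. It is *s-simple* if it is not pointed and its only super-modular subcategories are $\mathrm{sVec}$ and itself.

We use these results from [NWZ, §7].

* The only invertible objects are $\mathbf 1$ and $f$. A fusion subcategory not containing $f$ is modular.
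* The field $F$ generated by the reduced $S$-matrix $\hat S$ is real of degree $r$.
* Put $K=\sqrt{2/\dim\mathcal C}$ and index the pairs by $\operatorname{Gal}(F/\mathbb Q)$. Then $d_\sigma^2=\sigma(K^2)/K^2$ and $\hat S_{\sigma,\tau}=\sigma(d_\tau)d_\sigma$. The matrix $K\hat S$ is orthogonal.
* $\mathcal C$ is a product over $\mathrm{sVec}$ of s-simple transitive categories. A product of two transitive categories is transitive exactly when their fields $F$ intersect in $\mathbb Q$.
* The split transitive categories are the $\mathcal T\boxtimes\mathrm{sVec}$, and $\mathcal A_{2^j}$ is transitive for $j\ge3$.

The field of $\mathcal A_{2^j}$ is $\mathbb Q(\zeta_{2^j})^+$. It contains $\sqrt2$ and is disjoint from the field of every transitive modular category. So it suffices to show that a non-split s-simple transitive $\mathcal C$ is a Galois conjugate of some $\mathcal A_{2^j}$.

**Step 1: a modular extension.** By [JFR], $\mathcal C$ is the centralizer of $f$ in a nondegenerate braided fusion category $\mathcal M=\mathcal C\oplus\mathcal M_1$. We show that $\mathcal M$ can be chosen so that the ribbon structure of $\mathcal C$ extends to it.

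If $\epsilon=1$, then $\operatorname{FPdim}$ is one of the characters given by $\hat S$. By transitivity we may conjugate $\mathcal C$ so that its dimensions are positive. Then $\dim\mathcal M=2\dim\mathcal C=\operatorname{FPdim}\mathcal M$, and the canonical spherical structure of $\mathcal M$ works.

Let $\epsilon=-1$. We may replace $\mathcal M$ by its product over $\mathrm{sVec}$ with any minimal extension of $\mathrm{sVec}$, that is, by the local modules over $\mathbf 1\oplus(f\boxtimes f)$ in the Deligne product (see [B+]). We first arrange that $f$ moves some simple object of $\mathcal M_1$. If $f$ fixes a simple $Y\in\mathcal M_1$, multiply by an Ising category. The product of $Y$ with the non-invertible Ising object splits into two simple modules, which $f$ exchanges.

The maps $(\theta_X\otimes1)c_{Y,X}c_{X,Y}$ make the identity functor of $\mathcal M_1$ a $\mathcal C$-module autoequivalence. Since $\mathcal M_1$ is an invertible bimodule category [ENO2], this autoequivalence is isomorphic to $-\otimes z$ for an invertible $z\in\mathcal C$. It fixes all objects, so $z\ne f$, and hence $z=\mathbf 1$. Thus $\theta$ extends to $\mathcal M_1$ so that the balancing identity holds whenever one object lies in $\mathcal C$.

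On $\mathcal M_1\times\mathcal M_1$, the failure of the balancing identity is an automorphism of the module equivalence $\mathcal M_1\boxtimes_{\mathcal C}\mathcal M_1\simeq\mathcal C$. It is therefore a scalar, which we remove by rescaling $\theta$ on $\mathcal M_1$.

Finally, the ratio of $\theta_{Y^*}$ to $(\theta_Y)^*$ is a tensor automorphism of the identity that is trivial on $\mathcal C$. So it is a constant sign on $\mathcal M_1$. If this sign is $-1$, multiply by the pointed extension on $\mathbb Z/4$ with quadratic form $\zeta_8^{a^2}$ and twist $\zeta_8^{a^2}i^a$. That extension also has $\theta_f=1$ and sign $-1$, so the product is ribbon.

From now on $V,\rho,N$ refer to the modular category $\mathcal M$.

**Step 2: $N$ is a power of 2.** Let $Le_X=e_{f\otimes X}$, and let $D$ act by $1$ on $\mathcal C$ and by $-1$ on $\mathcal M_1$. These commuting involutions satisfy
$$sL=\epsilon Ds,\qquad Ls=\epsilon sD,\qquad tD=Dt,\qquad tL=-\epsilon DLt.$$
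So $\rho$ permutes their joint eigenspaces, and $s^2,t^2$ preserve each of them. This permutation action thus factors through $SL_2(\mathbb Z/2)$. In particular the span of the objects of $\mathcal C$ is stable under all $g_x$, and under $SL_2(\mathbb Z_p)$ for odd $p$.

For odd $p$, transitivity shows that the $t_{X,p}$ with $X\in\mathcal C$ form one square class. If $p\mid N$, Lemma 4 gives a nontrivial fusion subcategory of $\mathcal C$. It does not contain $f$, because $t_{f,p}=t_{\mathbf 1,p}$. It is then modular, and s-simplicity makes $\mathcal C$ split. So $N$ is a power of 2.

Suppose $\epsilon=-1$. The joint eigenspace with $D=1$ and $L=-1$ is then stable under both $s$ and $t$, and its $t$-eigenvalues form one square class. By Lemma 3, $\rho$ is scalar on it. So the Galois action on the pairs is trivial and $r=1$, a contradiction. Thus $\epsilon=1$, and the dimensions are positive.

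**Step 3: the dimensions.** The real subfields of $\mathbb Q(\zeta_{2^\infty})$ form a tower. So $r\ge2$ is a power of 2, and $F=\mathbb Q(\zeta_{4r})^+$. The number $K=2|s_{\mathbf 1\mathbf 1}|$ lies in this tower and $K^2\in F$. Hence $K\in E=\mathbb Q(\zeta_{8r})^+$.

Let $\sigma$ generate the cyclic group $\operatorname{Gal}(E/\mathbb Q)$ of order $2r$. Orthogonality of $K\hat S$ says that
$$\operatorname{Tr}_{F/\mathbb Q}(\sigma^iK\cdot\sigma^jK)=\delta_{ij}\qquad(0\le i,j<r). \tag{14}$$

If $K\in F$, then $\alpha=\sum_{j<r}(-1)^j\sigma^jK$ satisfies $\alpha^2=1$ by (14), while $\sigma\alpha=-\alpha$. This is absurd. (It is the familiar obstruction to self-dual normal bases in even degree; compare [BL].) So $K$ lies in
$$E^-=\{y\in E:\sigma^ry=-y\}.$$
This is a one-dimensional vector space over the field $\mathbb Q[\sigma]/(\sigma^r+1)\cong\mathbb Q(\zeta_{2r})$.

The element $K_0=\sqrt{2/r}\,\sin(\pi/4r)$ also lies in $E^-$. It satisfies (14) by the orthogonality of the discrete sine transform. Write $K=uK_0$ with $u\in\mathbb Q(\zeta_{2r})$. Then $u$ carries one orthonormal basis of $E^-$ to another, so $u\bar u=1$.

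The coefficients of $u$ are $\operatorname{Tr}_{F/\mathbb Q}(K\cdot\sigma^jK_0)$. They lie in $\mathbb Z[1/2]$, because $K$ is integral away from 2 by the Cauchy theorem. There is only one prime above 2, and $u\bar u=1$ makes $u$ a unit there. By Kronecker's theorem $u$ is a root of unity, that is, a power of $\sigma$.

So $K$ is a conjugate of $K_0$. The dimensions $|\sigma^jK|/K$ are at least 1, which forces $K=K_0$. The dimensions of the $r$ pairs are therefore
$$[a]=\frac{\sin(a\pi/4r)}{\sin(\pi/4r)},\qquad a=1,3,\dots,2r-1.$$
By (14) they are linearly independent over $\mathbb Q$.

**Step 4: the category.** Let $U$ be simple of dimension $[3]$. It is self-dual, since $U^*$ is $U$ or $f\otimes U$ and these have opposite twists. We have $[3]^2=1+[3]+[5]$. By linear independence, and after possibly replacing $U$ by $f\otimes U$, we get
$$U\otimes U\cong\mathbf 1\oplus U\oplus U'$$
with $U'$ simple of dimension $[5]$.

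If $U'\cong U$, then $\mathbf 1$ and $U$ span a fusion subcategory without $f$, and $\mathcal C$ is split. So Lemma 2 gives a braided tensor functor $\mathcal A_{4r}\to\mathcal C$, up to complex conjugation. It sends the fermion to $f$. By linear independence it sends a simple object of dimension $[a]$ to a simple object of dimension $[a]$. It is therefore bijective on simple objects, and so it is an equivalence. ∎
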